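\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Bernoulli equilibrium states without coding]
{The Bernoulli property of equilibrium states on surfaces:
a proof without coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact surface. Sarig proved
that an ergodic equilibrium measure of a H\"older potential is Bernoulli up to
a finite rotation, provided its entropy is positive. We give a short proof
which uses neither Markov partitions nor transfer operators. It applies to
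hyperbolic equilibrium measures in every dimension.
\end{abstract}

\maketitle

\section{Statements}

Let $M$ be a compact smooth manifold without boundary, $f:M\to M$ a
$C^{1+\alpha}$ diffeomorphism $(0<\alpha\le1)$, and $\Psi:M\to\R$ a H\"older
continuous function. The {\em equilibrium measures} of $\Psi$ are the invariant
probability measures $\nu$ for which $h_\nu(f)+\int\Psi\,d\nu$ is largest. Fix
an ergodic one, $\mu$. Our purpose is to give a simple proof of the following
theorem of Sarig \cite{S1}.

\begin{thm}\label{ThmMain}
Suppose $\dim M=2$ and $h_\mu(f)>0$. Then $(M,\mu,f)$ is isomorphic to the
product of a Bernoulli scheme and the rotation $j\mapsto j+1$ of $\Z/p\Z$, for
some $p\ge1$.
\end{thm}

The dimension enters only through Ruelle's inequality, which shows that $\mu$
is {\em hyperbolic}: none of its Lyapunov exponents is zero. What we prove is:

\begin{thm}\label{ThmHyp}
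The same conclusion holds in any dimension, if $\mu$ is hyperbolic and
$h_\mu(f)>0$.
\end{thm}

The uniformly hyperbolic case goes back to Bowen \cite{B1} and Ratner
\cite{Ra}. Hyperbolic smooth measures were treated by Pesin \cite{P}, and
hyperbolic SRB measures by Ledrappier \cite{L2}. The proof of Theorem
\ref{ThmMain} in \cite{S1} lifts $\mu$ to a countable Markov shift by the
finite-to-one coding of \cite{S2}, describes the lift by eigenvectors of
Ruelle's operator \cite{BS}, and then estimates the iterates of this operator
to verify the weak Bernoulli condition. Theorem \ref{ThmHyp} is obtained in the
same way from Ben Ovadia's coding \cite{BO1}. See \cite{D,BCS} for extensions.

There is also a geometric route. Alansari \cite{A} derives the Bernoulli
property from a local product structure, but for equilibrium measures this
structure is in turn obtained from the coding \cite{BO2}. In another direction,
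Austin \cite{Au} relates the Bernoulli property of a unique equilibrium measure
to differentiability of the pressure.

We use none of these results. Apart from textbook ergodic theory (the
variational principle \cite{W}, conditional entropy \cite{Ro}), we quote
the Lyapunov change of coordinates (Theorem \ref{ThmOP}) and Ornstein's theorems
(Theorem \ref{ThmOrn}). The argument has three steps:
\begin{enumerate}
\item {\bf Shadowing:} Orbit segments which begin and end in a suitable set can
be concatenated freely. So a separated family of such segments has bounded total
weight, as in Kraft's inequality for prefix codes.
\item {\bf The Gibbs property:} This bound is a maximal inequality for the
cocycle ``information plus potential''. For an equilibrium measure the cocycle
has non-negative mean, so it is a coboundary.
\item {\bf Past and future:} It follows that the joint law of the past and the
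future is not singular to the product law. This alone implies the theorem.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{LemShadow} is a form of Katok's
shadowing lemma \cite{K,KM}. Bounding partition sums by concatenation is Bowen's
idea \cite{B2}; separated families of segments of varying lengths are also used
in \cite{CTW}. The partition $\xi$ of \S\ref{SecPart} is a variant of the one of
Ledrappier and Strelcyn \cite{LS}. Lemma \ref{LemEntropy} is the corresponding
case of an entropy formula of Ledrappier and Young \cite{LY}, and its proof uses
Ma\~n\'e's partition \cite{M}. The criterion in \S\ref{SecBern} is essentially
due to Ledrappier \cite{L1} and Berbee \cite{Be}. We prove all of these in the
form we need. The contribution of this paper is the passage from shadowing to
non-singularity (Propositions \ref{PropKraft}, \ref{PropGibbs} and
\ref{PropNonSing}), which replaces the coding and the transfer operator.

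\subsection*{Notation}
$d$ is a Riemannian distance on $M$, truncated at $1$, and
$\Psi_n:=\sum_{j=0}^{n-1}\Psi\circ f^j$. If $P$ is a partition, then $P(x)$ is
the element containing $x$, and $P_m^n:=\bigvee_{j=m}^nf^{-j}P$. From now on
$\mu$ is as in Theorem \ref{ThmHyp}. We subtract a constant from $\Psi$ so that
\begin{equation}\label{normal}
h_\mu(f)+\int\Psi\,d\mu=0.
\end{equation}
By the variational principle, the topological pressure of $\Psi$ is then zero.

\section{Step One: Shadowing}

\subsection{Charts}
Fix $\chi>0$ smaller than the absolute values of all Lyapunov exponents of
$\mu$. Let
$$
\lambda:=e^{-\chi/2},\qquad \theta:=\lambda^{1/3},\qquad
\e:=\tfrac12(\lambda-e^{-\chi}).
$$
Write vectors of $\R^{\dim M}$ as $v=(v^u,v^s)$, according to the numbers of
positive and negative exponents. Let $|v|$ be the larger of the Euclidean norms
of $v^u$ and $v^s$. The following is the standard linear part of Pesin theory,
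see \cite[\S\S S.2--S.3]{KM} or \cite[Chapters 3 and 5]{BP}.

\begin{thm}[Oseledets, Pesin]\label{ThmOP}
There are an invariant Borel set $X$ of full measure, linear isomorphisms
$C_x:\R^{\dim M}\to T_xM$ and numbers $\ell(x)\ge1$, which depend in a Borel way
on $x\in X$, such that
\begin{enumerate}
\item $\|C_x\|\le1$, $\|C_x^{-1}\|\le\ell(x)$, and
$\ell(f^{\pm1}x)\le\theta^{-\alpha}\ell(x)$;
\item $L_x:=C_{fx}^{-1}\,df_x\,C_x$ has the form $L_xv=(L_x^uv^u,L_x^sv^s)$,
where $\|(L_x^u)^{-1}\|\le e^{-\chi}$ and $\|L_x^s\|\le e^{-\chi}$.
\end{enumerate}
\end{thm}

Fix $0<\iota<\frac12$ so that $2\iota$ is less than the injectivity radius. Let
$\Phi_x:=\exp_x\circ\,C_x$, and $\Phi_x^{-1}y:=C_x^{-1}\exp_x^{-1}y$ for
$d(x,y)\le2\iota$. Put $r(x):=c_0\,\ell(x)^{-1/\alpha}$, where $0<c_0\le\iota$ is
so small that $d(x,y)\le c_0$ implies $d(fx,fy)\le\iota$. Then
\begin{equation}\label{temper}
r(f^{\pm1}x)\ge\theta r(x),\qquad d(x,y)\le|\Phi_x^{-1}y|\le d(x,y)/r(x).
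\end{equation}
Since $f$ is $C^{1+\alpha}$, there is a constant $K$ such that
$\|\exp_{fx}^{-1}(fy)-df_x\exp_x^{-1}y\|\le Kd(x,y)^{1+\alpha}$. Also
$\ell(fx)r(x)^\alpha\le\theta^{-\alpha}c_0^\alpha$. So, decreasing $c_0$, we have
\begin{equation}\label{linear}
|\Phi_{fx}^{-1}(fy)-L_x\Phi_x^{-1}y|\le\e|\Phi_x^{-1}y|
\quad\text{whenever }d(x,y)\le r(x).
\end{equation}

\begin{lem}\label{LemContract}
Let $x\in X$ and $y\in M$. If $d(f^{-k}x,f^{-k}y)\le r(f^{-k}x)$ for all
$k\ge0$, then $d(f^{-k}x,f^{-k}y)\le\lambda^kd(x,y)/r(x)$ for all $k\ge0$.
\end{lem}

\begin{proof}
The vectors $v_k:=\Phi_{f^{-k}x}^{-1}(f^{-k}y)$ have norm at most one. By
\eqref{linear}, for $k\ge1$,
$$
|v_k^s|\le(e^{-\chi}+\e)|v_{k+1}|,\qquad
|v_k^u|\le e^{-\chi}|v_{k-1}|+\e|v_k|.
$$
One of the left hand sides equals $|v_k|$, so
$|v_k|\le\lambda\max\{|v_{k-1}|,|v_{k+1}|\}$. Iterating $m$ times gives
$|v_k|\le\max\{\lambda^k|v_0|,\lambda^m\}$. Let $m\to\infty$ and use
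\eqref{temper}.
\end{proof}

\subsection{Concatenating loops}
For $n\ge1$, define the compact sets
$$
B_\delta(x,n):=\{y\in M: d(f^jx,f^jy)\le\delta\lambda^{\min\{j,n-j\}}
\text{ for }0\le j\le n\}.
$$
Given a set $A$, we call $(x,n)$ a {\em loop} if $n\ge1$ and $x,f^nx\in A$.

\begin{lem}\label{LemShadow}
Suppose $\delta>0$ and $\Lambda\subset\{r\ge\delta\}$ has positive measure.
There is a Borel set $A\subset\Lambda$ of positive measure with the following
property. For any loops $(x_1,n_1),\dots,(x_k,n_k)$ there is $z\in M$ such that
$f^{n_1+\dots+n_{i-1}}z\in B_\delta(x_i,n_i)$ for $i=1,\dots,k$.
\end{lem}

\begin{proof}
Push $\mu|_\Lambda$ to the frame bundle by $x\mapsto C_x$, and let $A$ be the
preimage of a small neighborhood of a point in the support. Then $\mu(A)>0$, and
by continuity we can arrange that $\diam A\le\delta/2$ and
\begin{equation}\label{jump}
|\Phi_x^{-1}w-\Phi_y^{-1}w|\le\e\lambda\delta/2
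\qquad(x,y\in A,\ d(x,w)\le\iota).
\end{equation}

Let $N:=\sum n_i$. For $t=n_1+\dots+n_{i-1}+j$ with $0\le j<n_i$, put
$y_t:=f^jx_i$ and $\delta_t:=\frac\delta2\lambda^{\min\{j,n_i-j\}}$. Put
$y_N:=f^{n_k}x_k$ and $\delta_N:=\frac\delta2$. Then
$\delta_{t\pm1}\le\delta_t/\lambda$, and $\delta_t\le r(y_t)$ by \eqref{temper}.
For $t<N$ and $|v|\le\delta_t$ write
$$
\Phi_{y_{t+1}}^{-1}f\Phi_{y_t}(v)=L_{y_t}v+g_t(v).
$$
Either $y_{t+1}=fy_t$, or both these points are in $A$ and
$\delta_t\ge\lambda\delta/2$. In both cases $|g_t(v)|\le2\e\delta_t$, by
\eqref{linear} and \eqref{jump}.

On $\prod_{t=0}^N\{|v_t|\le\delta_t\}$ consider the continuous map
$(v_t)\mapsto(w_t)$, where $w_N^u:=0$, $w_0^s:=0$, and
$$
w_t^u:=(L_{y_t}^u)^{-1}\bigl(v_{t+1}^u-g_t^u(v_t)\bigr),\qquad
w_{t+1}^s:=L_{y_t}^sv_t^s+g_t^s(v_t)\qquad(0\le t<N).
$$
We have $|w_t|\le(e^{-\chi}+2\e)\delta_t/\lambda=\delta_t$, so Brouwer's theorem
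gives a fixed point $(v_t)$. It satisfies
$f\Phi_{y_t}(v_t)=\Phi_{y_{t+1}}(v_{t+1})$. Hence $z:=\Phi_{y_0}(v_0)$ has
$d(f^tz,y_t)\le\delta_t$ for all $t$. At the last point of each loop we also use
$\diam A\le\delta/2$.
\end{proof}

Since $\Psi$ is H\"older continuous, summing a geometric series shows that
\begin{equation}\label{distortion}
V:=\sup\{|\Psi_n(x)-\Psi_n(y)|: n\ge1,\ x\in M,\ y\in B_{2\delta}(x,n)\}<\infty.
\end{equation}

\begin{prop}[Kraft inequality]\label{PropKraft}
Let $A$ be as in Lemma \ref{LemShadow}, and let $(x_i,n_i)$ be any family of
loops for which the sets $B_\delta(x_i,n_i)$ are pairwise disjoint. Then
$$
\sum_ie^{\Psi_{n_i}(x_i)}\le e^V.
$$
\end{prop}

\begin{proof}
We may assume that the family is finite. Call the sum $Z$, let $m:=\max n_i$,
and choose $\gamma>0$ smaller than the distance between any two of the sets
$B_\delta(x_i,n_i)$. For each word $w=(i_1,\dots,i_k)$, Lemma \ref{LemShadow}
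gives a point $z_w$ which follows the corresponding loops for the time
$N(w):=n_{i_1}+\dots+n_{i_k}\in[k,km]$. By \eqref{distortion},
$$
(e^{-V}Z)^k\le\sum_we^{\Psi_{N(w)}(z_w)}.
$$
Two different words agree before their first differing letter, so their points
enter two different sets $B_\delta(x_i,n_i)$ at the same time. Thus the points
$z_w$ with $N(w)=N$ are $(N,\gamma)$--separated. The topological pressure is
zero, so for every $\eta>0$ and all large $k$ the right hand side is at most
$\sum_{N=k}^{km}e^{\eta N}\le km\,e^{\eta km}$. Take $k$--th roots, and let
$k\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Step Two: The Gibbs property}

\subsection{The past and the future}\label{SecPart}
Fix $r_0>0$ such that $\mu\{r\ge r_0\}>0$. We need partitions whose boundaries
are approached only slowly by typical orbits.

\begin{lem}\label{LemGrid}
There are finite Borel partitions $Q_0\le Q_1\le\cdots$ of $M$, with elements of
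diameter at most $r_0\theta^k$ in $Q_k$, and a Borel function $b:M\to[0,1]$,
such that $b>0$ a.e., $b(fx)\ge\lambda^{1/2}b(x)$, and
\begin{equation}\label{boundary}
d(f^jx,f^jy)<\lambda^{|j|}b(x)\ \Longrightarrow\ f^jy\in Q_{|j|}(f^jx)
\qquad(j\in\Z).
\end{equation}
\end{lem}

\begin{proof}
Embed $M$ smoothly in some $\R^q$, scaled so that $\|x-y\|\le d(x,y)$. The
inverse of the embedding is Lipschitz. Take a small $c_1\in(0,1)$, and let $s_k$
be the power of two in $(c_1\theta^k/2,c_1\theta^k]$. Choose $\omega$ uniformly
at random in $[0,1]^q$, and let $Q_k$ be the partition of $M$ by the half-open
cubes of the grid $\omega+s_k\Z^q$. These partitions increase, and they have the
required diameters if $c_1$ is small.

Let $\partial_k(x)$ be the Euclidean distance from $x$ to the boundary of its
cube, and
$$
b(x):=\inf\{\lambda^{-(|j|+k)/2}\,\partial_k(f^jx): j\in\Z,\ k\ge0\}.
$$
All the properties of $b$ except positivity are immediate. For fixed $x$, the
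probability that $\partial_k(f^jx)<t$ is at most $2qt/s_k$. With
$t=\lambda^{(|j|+k)/2}$ this is summable over $j$ and $k$, because
$\lambda^{1/2}<\theta$. By the Borel--Cantelli lemma, $b(x)>0$ almost surely. By
Fubini's theorem, some $\omega$ works for $\mu$--a.e.\ $x$.
\end{proof}

Define the {\em past} and the {\em future} to be the $\sigma$--algebras
$$
\F^-:=\sigma(f^kQ_k:k\ge0),\qquad \F^+:=\sigma(f^{-k}Q_k:k\ge0).
$$
Let $\xi$ be the partition into atoms of $\F^-$. Thus $y\in\xi(x)$ iff
$f^{-k}y\in Q_k(f^{-k}x)$ for all $k\ge0$. Put $\xi_n:=f^{-n}\xi$. Since the
$Q_k$ increase, $f\F^-\subset\F^-$, $f^{-1}\F^+\subset\F^+$, and
$\xi\le\xi_1\le\xi_2\le\cdots$.

We now make our remaining choices. Let $\rho:=rb$, and note that $\rho\le r$,
$\rho\le b$, and $\rho(fx)\ge\lambda\rho(x)$ on $X$. Fix $\delta>0$ so small that
$$
\Lambda:=\{x\in X: r(x)\ge r_0,\ \rho(x)>4\delta\}
$$
has positive measure, and fix $A\subset\Lambda$ as in Lemma \ref{LemShadow}.
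From now on, loops are taken with respect to this $A$.

\begin{lem}\label{LemLocal}
Let $x\in X$ and $y\in M$.
\begin{enumerate}
\item If $d(x,y)<\rho(x)$ and $d(f^{-k}x,f^{-k}y)\le r(f^{-k}x)$ for all
$k\ge0$, then $y\in\xi(x)$.
\item If $(x,n)$ is a loop and $y\in B_{4\delta}(x,n)\cap\xi(x)$, then
$y\in\xi_n(x)$.
\item If $(x,n)$ is a loop and $y\in B_{4\delta}(x,n)$, then
$f^ky\in Q_k(f^kx)$ for $0\le k\le n/2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), Lemma \ref{LemContract} gives $d(f^{-k}x,f^{-k}y)<\lambda^kb(x)$, and we
apply \eqref{boundary}. Part (3) follows from \eqref{boundary} and
$4\delta<b(x)$.

For (2) we apply (1) to $f^nx$ and $f^ny$. Their distance is at most
$4\delta<\rho(f^nx)$. By \eqref{temper}, and because $x,f^nx\in\Lambda$,
\begin{align*}
d(f^jx,f^jy)&\le4\delta\theta^{\min\{j,n-j\}}\le r(f^jx)&&(0\le j\le n),\\
d(f^{-k}x,f^{-k}y)&\le r_0\theta^k\le r(f^{-k}x)&&(k\ge0).
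\end{align*}
So $f^ny\in\xi(f^nx)$.
\end{proof}

\subsection{The partition $\xi$ carries all the entropy}
Let $\mu_x$ be the conditional measures of $\mu$ given $\F^-$. We choose them to
depend only on $\xi(x)$. For a.e.\ $x$, $\mu_x$ is carried by $\xi(x)$. The
information functions
$$
I_n(x):=-\log\mu_x(\xi_n(x))\in[0,\infty]
$$
satisfy $I_{n+m}=I_n+I_m\circ f^n$ a.e., by the chain rule and the invariance of
$\mu$. In particular $H(\xi_n|\xi)=\int I_n\,d\mu=n\int I_1\,d\mu$.

\begin{lem}\label{LemEntropy}
$\int I_1\,d\mu\ge h_\mu(f)$.
\end{lem}

\begin{proof}
Let $\tau$ be the first return time to $\Lambda$, and $\Gamma\ge1$ a Lipschitz
constant for $f$. For each $n$, cut $\Lambda\cap\{\tau=n\}$ into Borel pieces of
diameter at most $\delta(\lambda/\Gamma)^n$, using at most $e^{O(n)}$ pieces.
Together with the rest of $M$, they form a countable partition $R$. Its entropy
is finite, because $\int_\Lambda\tau\,d\mu=1$.

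Suppose the orbit of $x$ visits $\Lambda$ infinitely often in both directions,
and $y\in R_{-\infty}^0(x)$. Let $k\ge0$ be minimal with $f^{-k}x\in\Lambda$.
Then $\tau(f^{-k}x)>k$, so
$$
d(x,y)\le\Gamma^k\delta(\lambda/\Gamma)^k<\lambda^k\rho(f^{-k}x)\le\rho(x).
$$
The same holds for $f^{-j}x$ and $f^{-j}y$, for every $j\ge0$. By Lemma
\ref{LemLocal}(1), $y\in\xi(x)$. Thus $\xi\le R_{-\infty}^0$ mod $\mu$.

Fix $N$, and let $Q:=Q_N$ and $P:=Q\vee R$. Since $Q_1^n\le\xi_{n+N}$,
where $Q_1^n$ denotes $\bigvee_{j=1}^nf^{-j}Q$,
\begin{align*}
n\,h_\mu(f,Q)\le n\,h_\mu(f,P)=H(P_1^n|P_{-\infty}^0)
&\le H(Q_1^n|\xi)+H(R_1^n|Q_1^n)\\
&\le(n+N)\int I_1\,d\mu+nH(R|Q).
\end{align*}
Hence $h_\mu(f,Q_N)\le\int I_1\,d\mu+H(R|Q_N)$. The $Q_N$ increase to the
partition into points, so $h_\mu(f,Q_N)\to h_\mu(f)$ and $H(R|Q_N)\to0$.
\end{proof}

\subsection{A maximal inequality and a coboundary}
The next proposition is the heart of the proof.

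\begin{prop}\label{PropGibbs}
There is a measurable function $\varphi:M\to\R$ such that for a.e.\ $x$ and all
$n\ge1$,
\begin{equation}\label{gibbs}
\mu_x(\xi_n(x))=\exp\bigl[\Psi_n(x)+\varphi(f^nx)-\varphi(x)\bigr].
\end{equation}
\end{prop}

\begin{proof}
Let $F_n:=I_n+\Psi_n$. Then $F_n=\sum_{j=0}^{n-1}F_1\circ f^j$ a.e., $F_1$ is
bounded below, and $\int F_1\,d\mu\ge0$ by Lemma \ref{LemEntropy} and
\eqref{normal}. Define
$$
\varphi(x):=\sup\{F_n(x): n\ge1,\ f^nx\in A\}.
$$
By ergodicity $\varphi>-\infty$ a.e., and by definition
\begin{equation}\label{super}
\varphi\ge F_1+\varphi\circ f\quad\text{a.e.}
\end{equation}

\medskip\noindent
{\em Claim.\/} $\mu\{y\in A:\varphi(y)>t\}\le e^{V-t}$ for every $t$.

\medskip
It is enough to prove this for each $\mu_x$ which is carried by $\xi(x)$. Call
an element $E\subset\xi(x)$ of $\xi_n$ {\em light} if it contains a point $y$
such that $(y,n)$ is a loop and
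$$
\mu_x(E)<e^{\Psi_n(y)-t}.
$$
The light elements cover $\{y\in A\cap\xi(x):\varphi(y)>t\}$. Discard each light
element of $\xi_n$ which lies in a light element of some $\xi_m$ with $m<n$.
Since the $\xi_n$ increase, the remaining elements $E_i\in\xi_{n_i}$ are
pairwise disjoint and have the same union as before. Choose $y_i\in E_i$ as in
the definition of lightness.

The sets $B_\delta(y_i,n_i)$ are pairwise disjoint. Indeed, if
$B_\delta(y_i,n_i)$ meets $B_\delta(y_j,n_j)$ and $n_i\le n_j$, then
$y_j\in B_{2\delta}(y_i,n_i)\cap\xi(y_i)$. By Lemma \ref{LemLocal}(2),
$y_j\in E_i$, so $i=j$. Proposition \ref{PropKraft} now gives
$\sum_ie^{\Psi_{n_i}(y_i)}\le e^V$. In particular the family is countable, and
$\mu_x(\bigcup E_i)\le e^{V-t}$. This proves the claim.

\medskip
So $\varphi<\infty$ a.e.\ on $A$. By \eqref{super} the set $\{\varphi<\infty\}$
is forward invariant mod $\mu$, so it has full measure. The function
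$G:=\varphi-\varphi\circ f$ satisfies $G\ge F_1$, and is therefore bounded below.
By the ergodic theorem, $\frac1n(\varphi-\varphi\circ f^n)\to\int G\,d\mu$ a.e.,
where the limit could a priori be infinite. But
$\frac1n(\varphi-\varphi\circ f^n)\to0$ in measure. Thus
$\int G\,d\mu=0\le\int F_1\,d\mu$, which forces $G=F_1$ a.e. Summing along orbits
gives $F_n=\varphi-\varphi\circ f^n$, and this is \eqref{gibbs}.
\end{proof}

\section{Step Three: Past and future}

\subsection{Non-singularity}
Let $\Delta$ be the image of $\mu$ under $x\mapsto(x,x)$. Its restriction to
$\F^-\otimes\F^+$ is the joint law of the past and the future.

\begin{prop}\label{PropNonSing}
There is $c>0$ such that every $W\in\F^-\otimes\F^+$ with $\Delta(W)=1$
satisfies $(\mu\times\mu)(W)\ge c$.
\end{prop}

\begin{proof}
Choose a Borel set $A'\subset A$ of positive measure and a constant $K$ such
that, on $A'$, $|\varphi|\le K$ and \eqref{gibbs} holds for all $n$. Let
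$a:=\mu(A')^2/4$. By the ergodic theorem there are arbitrarily large $n$ with
$\mu(A'\cap f^{-n}A')\ge2a$. Fix such an $n$.

Take a maximal family of points $x_i\in A'\cap f^{-n}A'$ for which the sets
$B_\delta(x_i,n)$ are disjoint. By Proposition \ref{PropKraft}, the weights
$w_i:=e^{\Psi_n(x_i)}$ have sum at most $e^V$, and so the family is finite. By
maximality, $A'\cap f^{-n}A'$ can be partitioned into Borel sets
$D_i\subset B_{2\delta}(x_i,n)$. For every $y\in D_i$, $(y,n)$ is a loop and
$D_i\subset B_{4\delta}(y,n)$. This has two consequences.
\begin{itemize}
\item By Lemma \ref{LemLocal}(3), $D_i$ lies in one element of
$\zeta_n:=\bigvee_{0\le k\le n/2}f^{-k}Q_k$.
\item By Lemma \ref{LemLocal}(2), if $y\in D_i\cap\xi(x)$ then
$D_i\cap\xi(x)\subset\xi_n(y)$. So \eqref{gibbs} and \eqref{distortion} give
$\mu_x(D_i)\le e^{2K+V}w_i$ for a.e.\ $x$.
\end{itemize}

Discard the sets $D_i$ with $\mu(D_i)<ae^{-V}w_i$. Their total measure is at
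most $a$, so the union $D$ of the others has $\mu(D)\ge a$. Each of the others
satisfies
$$
\mu_x(D_i)\le C\mu(D_i)\ \text{ for a.e.\ }x,\qquad C:=e^{2K+2V}/a.
$$
Suppose $U\in\F^-$ and $U'$ is a union of elements of $\zeta_n$. Integrating over
$x\in U$ and summing over the retained $D_i\subset U'$, we get
$\mu(U\cap U'\cap D)\le C\mu(U)\mu(U')$. Therefore
\begin{equation}\label{overlap}
\Delta(W)\le1-a+C\,(\mu\times\mu)(W)
\end{equation}
for every finite disjoint union $W$ of such rectangles $U\times U'$.

The constants $a$ and $C$ do not depend on $n$. As $n$ increases, these sets $W$
exhaust an algebra which generates $\F^-\otimes\F^+$. By the monotone class
theorem, \eqref{overlap} holds on all of $\F^-\otimes\F^+$. Take $c:=a/C$.
\end{proof}

\subsection{The Bernoulli property}\label{SecBern}
Let $T$ be an automorphism of a standard probability space $(\Omega,\nu)$. A
finite partition $P$ is {\em weak Bernoulli} if for every $\eta>0$ there is $k$
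such that for all $n\ge0$,
\begin{equation}\label{WB}
\sum_{U,U'}|\nu(U\cap U')-\nu(U)\nu(U')|<\eta,
\end{equation}
where $U$ ranges over $\bigvee_{j=k}^{k+n}T^jP$ and $U'$ over
$\bigvee_{j=k}^{k+n}T^{-j}P$.

\begin{thm}[Ornstein \cite{O1,O2}, Friedman and Ornstein \cite{FO}]\label{ThmOrn}
If some increasing sequence of finite weak Bernoulli partitions generates the
$\sigma$--algebra, then $T$ is isomorphic to a Bernoulli scheme. Bernoulli
schemes of equal entropy are isomorphic.
\end{thm}

\subsection*{Proof of Theorem \ref{ThmHyp}}
What remains is pure ergodic theory. Both marginals of $\Delta$ and of
$\mu\times\mu$ are equal to $\mu$. We may therefore treat sets and functions
which are $\F^\pm$--measurable mod $\mu$ as if they were $\F^\pm$--measurable.

\medskip\noindent
{\em The period.\/} Suppose $\phi\circ f=\omega\phi$ and $|\phi|=1$. Then
$$
\|\phi-E(\phi|f^{\pm k}Q_k)\|_2=\|\phi-E(\phi|Q_k)\|_2\xrightarrow[k\to\infty]{}0,
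$$
so $\phi$ is measurable with respect to both $\F^-$ and $\F^+$. Apply Proposition
\ref{PropNonSing} to $W:=\{(x,y):\phi(x)=\phi(y)\}$. The law of $\phi$ is ergodic
for the rotation by $\omega$. So $(\mu\times\mu)(W)$ is zero if $\omega$ has
infinite order, and is $1/s$ if $\omega$ has order $s$. It follows that every
eigenvalue of $f$ has order at most $1/c$. The group of eigenvalues is thus the
group of $p$--th roots of unity for some $p$.

The level sets of an eigenfunction with eigenvalue $e^{2\pi i/p}$ form a
partition $M_0,\dots,M_{p-1}$ mod $\mu$, with $fM_j=M_{j+1\bmod p}$. They belong
to $f^m\F^-$ and to $f^{-m}\F^+$ for every $m$. Let $T:=f^p|_{M_0}$ and
$\nu:=\mu(\cdot|M_0)$. The map $T$ is ergodic, being a first return map. If
$\psi\circ T=\omega^p\psi$ and $\psi\ne0$, then
$\psi(f^jx):=\omega^j\psi(x)$ $(x\in M_0,\ 0\le j<p)$ extends $\psi$ to an
eigenfunction of $f$, so $\omega^p=1$. Hence $T$ is weakly mixing.

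\medskip\noindent
{\em The weak Bernoulli condition.\/} Let $Y:=\bigcup_jM_j\times M_j$ and
$\Pi:=(\mu\times\mu)(\cdot|Y)$. Both $\Delta$ and $\Pi$ are ergodic for
$f\times f$, the second because $T$ is weakly mixing. The $\sigma$--algebras
$$
\G_m:=f^m\F^-\otimes f^{-m}\F^+\qquad(m\ge0)
$$
decrease, and $(f\times f)^{\pm1}\G_{m+1}\subset\G_m$. So
$\G_\infty:=\bigcap_m\G_m$ is $(f\times f)$--invariant.

The restrictions of $\Delta$ and $\Pi$ to $\G_\infty$ are ergodic, so they are
either equal or mutually singular. They are not singular: if $W\in\G_\infty$ and
$\Delta(W)=1$, then $\Delta(W\cap Y)=1$, and
$\Pi(W)\ge(\mu\times\mu)(W\cap Y)\ge c$ by Proposition \ref{PropNonSing}. So they
are equal. The reverse martingale theorem, applied to the density of
$\Delta-\Pi$ with respect to $\Delta+\Pi$, now shows that the total variation
$\beta_m$ of $(\Delta-\Pi)|_{\G_m}$ tends to zero.

Let $P$ be the restriction of $Q_N$ to $M_0$, and take $k=m+N$ in \eqref{WB}.
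The rectangles $U\times U'$ are disjoint, they belong to $\G_m$, and
$$
\nu(U\cap U')-\nu(U)\nu(U')=p\,(\Delta-\Pi)(U\times U').
$$
So the sum in \eqref{WB} is at most $p\beta_m$ for every $n$, and $P$ is weak
Bernoulli. This holds for every $N$. By Theorem \ref{ThmOrn}, $T$ is Bernoulli.

\medskip\noindent
{\em The isomorphism\/} (as in \cite{ASS}). Let $S$ be a Bernoulli scheme with
entropy $h_\nu(T)/p$. Then $S^p$ is a Bernoulli scheme with the entropy of $T$,
so there is an isomorphism $\vartheta$ with $\vartheta\circ T=S^p\circ\vartheta$.
The map
$$
f^jx\mapsto(S^j\vartheta x,\,j)\qquad(x\in M_0,\ 0\le j<p)
$$
is an isomorphism from $f$ to the product of $S$ and the rotation of $\Z/p\Z$.
\hfill$\Box$

\subsection*{Proof of Theorem \ref{ThmMain}}
Ruelle's inequality \cite{Ru} bounds the entropy by the sum of the positive
Lyapunov exponents. Applied to $f$ and to $f^{-1}$, it shows that $\mu$ has a
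positive exponent and a negative exponent. On a surface there are no others, so
Theorem \ref{ThmHyp} applies. \hfill$\Box$

\section{Concluding remarks}

\subsection{The hypotheses}
Orientability, which is assumed in \cite{S1}, played no role. Apart from
continuity, the only property of $\Psi$ we used is \eqref{distortion}. The proof
therefore applies without change to potentials whose modulus of continuity
$\omega_\Psi$ satisfies $\int_0^1\omega_\Psi(t)\,dt/t<\infty$. Hyperbolicity
cannot be omitted from Theorem \ref{ThmHyp}, as is shown by the example in
\cite{S1} of an Anosov automorphism times an irrational rotation.

\subsection{What the coding gives in addition}
The last section of \cite{S1} draws further conclusions from the coding. It
represents measures of maximal entropy as finite-to-one factors of Markov
chains, it treats the potentials $-t\log J_u$ (which need not be continuous on
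$M$), and it shows that there are at most countably many ergodic equilibrium
measures with positive entropy. We have not addressed these statements here.

\end{document}
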